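\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\op}[1]{\|#1\|_{\rm op}}
\newcommand{\fro}[1]{\|#1\|_{\rm F}}
\newcommand{\mx}[1]{\|#1\|_{\max}}
\newcommand{\sch}[2]{\|#2\|_{{\rm S}_{#1}}}
\newcommand{\kf}[2]{\|#2\|_{(#1)}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\vol}{{\rm vol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Volume Ratio, Singular Value Profiles, and Minimax\\
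Covariance Estimation under Schatten Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimax rates for structured covariance matrices are known under the spectral and Frobenius norms. Cai, Ren and Zhou asked for the rates under the other Schatten norms. This paper answers the question for Gaussian data in three models.

For $p\times p$ covariance matrices with $k\le p^{1/2-\delta}$ nonzero entries per row, we determine the rate under every Schatten $q$-norm with $q<\infty$, including the logarithmic factors, at all sample sizes for which the risk is bounded. The rate has a phase transition at $q=4$, and universal thresholding is suboptimal by a power of $k$ for every $2<q<\infty$. The same rates hold for sparse precision matrices under a stronger condition on the sample size.

For covariance matrices whose entries decay like $|a-b|^{-\alpha-1}$, we determine the rate under all unitarily invariant norms. Here the Schatten rates have a phase transition at $q=4\alpha+4$. The lower bounds build on the volume ratio method of Ma and Wu. In each model one estimator attains all of these rates.
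\end{abstract}

\section{Introduction}

\subsection{Motivation}

When the dimension is large, a covariance matrix can be estimated well only under a structural assumption. The most studied assumptions are decay away from the diagonal \cite{BL08a,CZZ10}, sparsity \cite{BL08b,CZ12}, and sparsity of the inverse \cite{CLZ16,RSZZ15}. For these classes the minimax rates are known under the spectral norm, which measures the largest singular value of the error, and under the Frobenius norm, which measures the mean square of the singular values.

These are the cases $q=\infty$ and $q=2$ of the Schatten $q$-norm. In the concluding section of their survey, Cai, Ren and Zhou \cite{CRZ16} posed the problem of finding the minimax rates for general $q$. It presents two difficulties.
\begin{enumerate}
\item A lower bound has to force many singular values of the error to be large at once.
\item Interpolation between the two known cases gives the wrong upper bound. The classical estimators have to be replaced.
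\end{enumerate}

\subsection{A representative example}\label{sec:example}

We observe $n$ independent vectors with law $N(0,\Sigma)$ in $\R^p$. Let $\calS_k$ be the set of symmetric $p\times p$ matrices with at most $k$ nonzero entries in each row. For a constant $M\ge2$, put
\[
\Xi(k)=\{\Sigma\in\calS_k:\ M^{-1}I\preceq\Sigma\preceq MI\}.
\]
In all results on sparse matrices we fix $\delta\in(0,1/2)$ and assume that
\begin{equation}\label{eq:standing}
2\le k\le p^{1/2-\delta},\qquad p\ge p_0(\delta,M).
\end{equation}
A restriction of this kind also underlies the known lower bounds for the spectral norm \cite{CZ12,RSZZ15}.

\begin{theorem}\label{thm:main}
Let $1\le q<\infty$ and $n\ge k^2(\log p)^{q+4}$. Then, with constants depending only on $q,\delta,M$,
\begin{equation}\label{eq:main}
\inf_{\hS}\sup_{\Sigma\in\Xi(k)}\E\sch{q}{\hS-\Sigma}^2\asymp
\begin{cases}
p^{2/q}\,\dfrac{k\log p}{n}, & q\le4,\\[3mm]
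p^{2/q}\,\dfrac{k\log p}{n}+\Big(\dfrac{p\log p}{k^2}\Big)^{2/q}\,\dfrac{k^2}{n}, & q>4.
\end{cases}
\end{equation}
If $n\ge k^3(\log p)^{q+4}$, the same rates hold for estimating $\Omega=\Sigma^{-1}$ over $\Omega\in\Xi(k)$. In each problem the rates are attained by an estimator that does not depend on $q$.
\end{theorem}

We make three comments.

First, the second term in \eqref{eq:main} describes an error with $(p\log p)/k^2$ singular values of size $k/\sqrt n$. An error of this shape is not the worst case for the Frobenius norm. Nor is it the worst case for the spectral norm, where the squared risk is of order $k^2(\log p)/n$ \cite{CZ12}.

Second, thresholding at the universal level is not optimal. Let $\Sigma$ be block diagonal with $k\times k$ blocks, unit diagonal, and entries $\sqrt{(\log p)/n}$ elsewhere in the blocks. With high probability, thresholding at a large multiple of this value removes every off-diagonal entry. The squared loss is then at least of order $(p/k)^{2/q}k^2(\log p)/n$, which is also the bound given by interpolation. For $2<q<\infty$ this exceeds \eqref{eq:main} by a factor of order at least $\min\{k^{1-2/q},k^{2/q}\}$.

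Third, for covariance matrices the condition on $n$ excludes no case of bounded risk. At $n=\lceil k^2(\log p)^{q+4}\rceil$ the right side of \eqref{eq:main} grows like a power of $p$, and the minimax risk can only be larger with fewer observations.

\subsection{Convex geometry and singular value profiles}

Ma and Wu \cite{MW15} bounded minimax risks from below by comparing the volume of a Kullback--Leibler (KL) neighborhood with the volume of a ball in the loss norm. For an unstructured matrix, their result says that all singular values of the error have the same order.

Under the structural assumptions studied here, the $j$th singular value of the error has its own order for each $j$. We call this sequence the \emph{profile}. To bound it from below, we group the columns into blocks of length about $p/j$ and record only the sum of each row over each block. This compression has rank about $j$ and a flat spectrum, so the volume ratio argument applies to it.

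For bandable matrices the volume is Lebesgue measure on a subspace. For sparse matrices it is counting measure on the choices of blocks. In the sparse case we also randomize the positions of the nonzero entries inside each block, which reduces the information that the data carry about the compression.

The upper bound for sparse matrices rests on a covering estimate. We show that the projections of rank $j$ have small entropy when they are tested only against sparse matrices. We then chain over these projections. Each link of the chain is a linear functional of a sparse matrix, and we control it by soft thresholding at a level chosen for that link.

\subsection{Connection to the literature}

The closest results are the following.
\begin{enumerate}
\item Cai and Zhou \cite{CZ12} found the rates for sparse covariance matrices under operator norms and under Bregman losses, which include the Frobenius loss. For precision matrices see \cite{CLZ16,RSZZ15}. The idea of hiding the sum of a row by randomizing its support comes from \cite{CZ12}. In our prior each row also chooses among many blocks. This produces many large singular values, and the entropy of the choice gives the factor $(\log p)^{2/q}$.
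\item Cai, Zhang and Zhou \cite{CZZ10} found the spectral and Frobenius rates for bandable matrices. Our estimator for this class uses a dyadic partition of the kind introduced by Cai and Yuan \cite{CY12}.
\item Rates under general Schatten norms are known for unstructured covariance matrices and for mean matrices supported on a submatrix \cite{MW15}, and for spiked covariance matrices \cite{CXZ24}. To our knowledge they were not known for the classes treated here.
\end{enumerate}
We borrow three further ideas. Thresholding below the universal level to estimate a linear functional of a sparse vector follows Collier, Comminges and Tsybakov \cite{CCT17}. The covering estimate uses random sign sketches \cite{Cha02}; see \cite{AK17} for the entropy of Gram matrices of vectors in the unit ball. For precision matrices we use the one-step correction of Jankov\'a and van de Geer \cite{JvdG15}.

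\subsection{Contribution and paper organization}

Our results are as follows.
\begin{enumerate}
\item For bandable matrices with entrywise decay, we find the minimax rate under every unitarily invariant norm (Theorem~\ref{thm:band}).
\item For sparse covariance matrices, we give upper and lower bounds under every unitarily invariant norm (Theorem~\ref{thm:sparse}). They match for each Schatten norm in Theorem~\ref{thm:main}, and for a wide range of Ky Fan norms.
\item We extend these bounds to sparse precision matrices (Theorem~\ref{thm:precision}).
\end{enumerate}
Section~\ref{sec:prelim} collects the tools. Sections~\ref{sec:band}, \ref{sec:sparse} and \ref{sec:precision} treat the three models in the order above. Section~\ref{sec:discuss} lists what remains open. Two lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
Throughout, $L=\log p$, the data are denoted by $X$, and $S$ is the sample covariance matrix. We write $[p]=\{1,\dots,p\}$. The vector $\ones_j\in\R^p$ has $j$ ones followed by zeros. For a matrix $T$, the $a$th row is $T_a$, the largest absolute entry is $\mx{T}$, and the singular values are $\sigma_1(T)\ge\sigma_2(T)\ge\cdots$. For a set $K$ of index pairs, $T_K$ agrees with $T$ on $K$ and is zero elsewhere. Scalar functions act on matrices entrywise, and $\ip{\cdot}{\cdot}$ is the trace inner product. The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $M,\delta,\alpha$. In statements about the Schatten $q$-norm they may also depend on $q$.

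\subsection{Unitarily invariant norms}

Every unitarily invariant norm has the form $\|T\|_\tau=\tau(\sigma(T))$, where $\tau$ is a norm invariant under permutations and sign changes. The Schatten norm $\sch{q}{\cdot}$ corresponds to $\tau=\ell_q$. The Ky Fan norm is $\kf{j}{T}=\sum_{i\le j}\sigma_i(T)$. We use the following facts from \cite[Chapter IV]{Bha97}.

If $x,y$ are nonnegative and nonincreasing, and every partial sum of $x$ is at least the corresponding partial sum of $y$, then $\tau(x)\ge\tau(y)$. This is Fan's dominance theorem. It gives the first of the inequalities
\begin{equation}\label{eq:fan}
\|T\|_\tau\ge\tau(\ones_j)\frac{\kf{j}{T}}{j},\qquad
\frac{\kf{j}{T}}{j}\ge\Big(1\wedge\frac Jj\Big)\frac{\kf{J}{T}}{J};
\end{equation}
the second is immediate from the definition. A unitarily invariant norm does not increase when we pass to a submatrix, multiply by a matrix of operator norm at most one, or keep only a family of blocks with disjoint rows and disjoint columns. Finally, the operator norm of a symmetric matrix is at most the largest $\ell_1$ norm of a row.

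\subsection{Volume ratio and Gaussian inequalities}

We use the volume ratio bound of \cite[Proposition 1]{MW15} in a form that allows an arbitrary reference measure and nuisance parameters; compare \cite{DW13}.

\begin{proposition}\label{prop:fano}
Let $A$ have law $\pi$. For each value $x$ of the data, let $\mathcal B(x)$ be a set with $\pi(\mathcal B(x))\le v<1$. Then
\[
\Prob\{A\in\mathcal B(X)\}\le\frac{I(A;X)+\log2}{\log(1/v)}.
\]
\end{proposition}
\begin{proof}
The event has probability at most $v$ when $A$ and $X$ are made independent. Data processing for the KL divergence gives $I(A;X)\ge\Prob\{A\in\mathcal B(X)\}\log(1/v)-\log2$.
\end{proof}

\begin{lemma}[Urysohn's inequality \cite{Pis89}]\label{lem:urysohn}
If $K\subset\R^d$ is a symmetric convex body and $G\sim N(0,I_d)$, then $\vol(K)^{1/d}\lesssim d^{-1}\,\E\sup_{y\in K}\ip{G}{y}$.
\end{lemma}

We need four more standard facts.
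\begin{enumerate}
\item[(F1)] If $\Sigma,\Sigma'$ have eigenvalues in $[1/2,2]$, the KL divergence between the laws of $n$ observations is $O(n\fro{\Sigma-\Sigma'}^2)$.
\item[(F2)] Let $G$ be an $n\times d$ standard Gaussian matrix with $d\le n$. Each of the events $\sigma_1(G)>\sqrt n+\sqrt d+t$ and $\sigma_d(G)<\sqrt n-\sqrt d-t$ has probability at most $e^{-t^2/2}$ \cite{DS01}.
\item[(F3)] If $f$ is a Lipschitz function of a standard Gaussian vector and $r\ge2$, then $\|f-\E f\|_{L^r}\lesssim\sqrt r\,\big\|\|\nabla f\|_2\big\|_{L^r}$ \cite{Pis86}.
\item[(F4)] Let $\xi_i$ be i.i.d.\ and centered with variance $\sigma^2$, and let $f$ be $1$-Lipschitz. Then $\E f(n^{-1/2}\sum_{i\le n}\xi_i)$ differs from the mean of $f$ under $N(0,\sigma^2)$ by $O(\E|\xi_1|^3/(\sigma^2\sqrt n))$ \cite{CGS11}.
\end{enumerate}

\section{Volume ratio and bandable covariance estimation}\label{sec:band}

We begin with the model to which the volume ratio applies most directly. For $\alpha>0$ let
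\[
\mathcal G_\alpha=\{\Sigma\succeq0:\ |\Sigma_{aa'}|\le M(1+|a-a'|)^{-\alpha-1}\text{ for all }a,a'\}.
\]
Matrices in this class have bounded operator norm. Define the bandwidths
\[
b_j=\min\Big\{\Big(\frac{np}{j}\Big)^{\frac1{2\alpha+2}},\ n^{\frac1{2\alpha+1}},\ p\Big\},\qquad j\in[p].
\]

\begin{theorem}\label{thm:band}
Let $p\ge3$ and $n\ge L^{4\alpha+4}$. For every unitarily invariant norm,
\[
\inf_{\hS}\sup_{\Sigma\in\mathcal G_\alpha}\E\|\hS-\Sigma\|_\tau^2\asymp\frac1n\,\tau^2\big(\sqrt{b_1},\dots,\sqrt{b_p}\big).
\]
The rate is attained by an estimator that does not depend on $\tau$.
\end{theorem}

\begin{example}[Schatten norm]
Let $p\ge n^{1/(2\alpha+1)}$. Summing $b_j^{q/2}$ shows that the rate is $p^{2/q}$ times
\[
\begin{cases}
n^{-\frac{2\alpha+1}{2\alpha+2}}, & q<4\alpha+4,\\
n^{-\frac{2\alpha+1}{2\alpha+2}}(\log n)^{2/q}, & q=4\alpha+4,\\
n^{-\frac{2\alpha+2/q}{2\alpha+1}}, & q>4\alpha+4.
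\end{cases}
\]
The cases $q=2$ and $q=\infty$ agree with \cite{CZZ10}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
The assumption on $n$ gives $b_j\ge L^2$ for every $j$.

$1^\circ$ \emph{The prior.} Let $b$ range over the powers of two with $1\le b\le n^{1/(2\alpha+1)}\wedge(p/2)$. Let $w=w_b\ge1$ be the smallest power of two with $w\ge b^{2\alpha+2}/n$. Then $w\le b$. Put $\beta_b=c/\sqrt{nw}$, so that $\beta_b\le cb^{-\alpha-1}$.

Each of the $\lfloor p/(2b)\rfloor$ dyadic intervals of length $2b$ in $[p]$ determines a $b\times b$ block, with rows in its left half and columns in its right half. To fill the $i$th such block, take a $b\times(b/w)$ matrix $U_i$ with independent entries uniform on $[-\beta_b,\beta_b]$, and repeat each column $w$ times. Do this independently for all blocks and all $b$; the blocks are disjoint. Complete $\Sigma$ by symmetry, with ones on the diagonal and zeros elsewhere. The part at scale $b$ has operator norm at most $cb^{-\alpha}$. For small $c$, therefore, $\Sigma\in\mathcal G_\alpha$ and $\op{\Sigma-I}\le1/2$.

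$2^\circ$ \emph{Lower bound.} Fix $j$ and take the largest scale $b\le b_j$. Then $b\asymp b_j$ and $w\le2p/j$. Condition on all other scales. Put $J=\lfloor p/(2b)\rfloor b/w$, so that $J\gtrsim j$. The block diagonal matrix $U=\mathrm{diag}(U_1,U_2,\dots)$ has $J$ columns and is uniform on a cube of dimension $d=Jb$. By (F1), $I(U;X)\lesssim nw\beta_b^2d\lesssim d$.

In this space of block diagonal matrices, (F2) shows that the ${\rm S}_1$ ball of radius $\epsilon$ has Gaussian width $O(\epsilon(\sqrt b+\sqrt L))=O(\epsilon\sqrt b)$. By Lemma~\ref{lem:urysohn},
\[
\Big(\frac{\vol(\text{ball})}{\vol(\text{cube})}\Big)^{1/d}\lesssim\frac{\epsilon}{\beta_bJ\sqrt b}.
\]
Take $\epsilon$ to be a small multiple of $\beta_bJ\sqrt b$. By Proposition~\ref{prop:fano}, every block diagonal estimator $\widehat U$ has $\sch{1}{\widehat U-U}>\epsilon$ with probability at least $1/2$.

Given $\hS$, obtain $\widehat U$ by keeping the blocks at scale $b$ and averaging each run of $w$ columns. Then $\sqrt w\,\sch{1}{\widehat U-U}\le\kf{J}{\hS-\Sigma}$. By \eqref{eq:fan},
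\[
\E\kf{j}{\hS-\Sigma}\gtrsim j\sqrt{b_j/n}\gtrsim\sum_{i\le j}\sqrt{b_i/n},
\]
where the last step uses $b_i\le(j/i)^{1/2}b_j$. This holds for all $j$ under the same prior. Jensen's inequality and Fan's dominance theorem now give
\[
\E\|\hS-\Sigma\|_\tau\ge\tau\big(\E\,\sigma(\hS-\Sigma)\big)\gtrsim n^{-1/2}\tau\big(\sqrt{b_1},\dots,\sqrt{b_p}\big).
\]

$3^\circ$ \emph{Upper bound.} For each power of two $b\le p$, cut $[p]$ into consecutive intervals of length $b$, the last possibly shorter. A block at scale $b$ is a product of two such intervals that are neither equal nor adjacent, but whose parents of length $2b$ are equal or adjacent. We count the entries with $|a-a'|\le1$ as blocks at scale $1$. The blocks partition $[p]^2$, and those at a given scale lie on at most seven block diagonals.

At scale $b$ the entries of $\Sigma$ are at most $Mb^{-\alpha-1}$ in absolute value. On each block, let $\hS$ be a matrix obeying this bound that is nearest to $S$ in operator norm.

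Let $\zeta$ be the maximum, over the $O(p)$ blocks with $b\le n$, of the operator norm of the block of $S-\Sigma$ divided by $\sqrt{(b+L)/n}$. By (F2) and a union bound, $\E\zeta^2\lesssim1$. The part $E^b$ of $\hS-\Sigma$ at scale $b$ satisfies
\[
\op{E^b}\lesssim\zeta\sqrt{(b+L)/n}\quad(b\le n),\qquad \op{E^b}\lesssim b^{-\alpha},\qquad \fro{E^b}^2\lesssim p\,b^{-2\alpha-1}.
\]
Since $\sigma_j(T)\le\kf{j}{T}/j\le\op{T}\wedge j^{-1/2}\fro{T}$, the triangle inequality for $\kf{j}{\cdot}$ yields
\[
\sigma_j(\hS-\Sigma)\lesssim\zeta\sum_{b\le b_j}\sqrt{\frac{b+L}{n}}+\sum_{b_j<b\le p}\Big(b^{-\alpha}\wedge\sqrt{\frac pj}\,b^{-\alpha-1/2}\Big)\lesssim(1+\zeta)\sqrt{\frac{b_j}{n}}.
\]
For the first sum we used $b_j\ge L^2$. The second sum is empty if $b_j=p$. Otherwise one of its two expressions equals $\sqrt{b_j/n}$ at $b=b_j$, and both decay geometrically. Applying $\tau$ completes the proof.
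\end{proof}

\section{Minimax rates for sparse covariance estimation}\label{sec:sparse}

We now assume \eqref{eq:standing}. The main term of the profile is $k\,g(x_j)/\sqrt n$, where
\[
x_j=\frac{pL}{jk^2},\qquad
g(x)=\begin{cases}x^{1/4},&x\le1,\\ \sqrt{1+\log x},&x>1.\end{cases}
\]
For the upper bound, put $\eta=(k^2L^3/n)^{1/4}$ and
\begin{equation}\label{eq:u}
u_j=\sqrt{kL}\,\log^{3/2}\frac{ep}{j}+k\,g(x_j)+k\big(\sqrt L\wedge\eta\sqrt{x_j}\big).
\end{equation}

\begin{theorem}\label{thm:sparse}
Let $n\ge k^2L^4$, and let $\Psi_\tau=\inf_{\hS}\sup_{\Sigma\in\Xi(k)}\E\|\hS-\Sigma\|_\tau^2$.
\begin{enumerate}
\item[(a)] For every unitarily invariant norm, $\Psi_\tau\gtrsim\tau^2(\ones_p)\,kL/n$. If $k\ge L$, then also
\[
\Psi_\tau\gtrsim\max_{j\in[p]}\ \tau^2(\ones_j)\,\frac{k^2g^2(x_j)}{n}.
\]
\item[(b)] There is one estimator such that, for every unitarily invariant norm,
\[
\sup_{\Sigma\in\Xi(k)}\E\|\hS-\Sigma\|_\tau^2\lesssim\frac1n\,\tau^2(u_1,\dots,u_p).
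\]
\end{enumerate}
\end{theorem}

\begin{example}[Schatten norm]\label{ex:schatten}
We deduce the covariance part of Theorem~\ref{thm:main}. Put $j_*=pL/k^2$ and $r=4\vee(q+1)$. The assumption on $n$ gives $\eta^4\le L^{-q-1}\le L^{2-r}$. For $r'\in\{4,r\}$, a weighted geometric mean gives
\[
\sqrt L\wedge\eta\sqrt x\le(L^{r'-2}\eta^4)^{1/(2r')}x^{1/r'}\le x^{1/r'}.
\]
So the last two terms of \eqref{eq:u} are $O(y_j)$, where $y_j=k\min\{(j_*/j)^{1/4},(j_*/j)^{1/r}\}$. The first term has $\ell_q$ norm $O(p^{1/q}\sqrt{kL})$. If $q>4$, then $\|y\|_q\lesssim kj_*^{1/q}$, because $4<q<r$. If $q\le4$, then
\[
\|y\|_q\le p^{1/q-1/4}\|y\|_4\lesssim p^{1/q-1/4}k(j_*L)^{1/4}=p^{1/q}\sqrt{kL}.
\]
This proves the upper bound in \eqref{eq:main}.

For the lower bound, part (a) gives the first term. If $k\ge L$, taking $j=\lfloor j_*\rfloor$ gives the second. If $k<L$ and $q>4$, the second term is smaller than the first.
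\end{example}

\begin{example}[Ky Fan norm]
Suppose that $n\ge k^2p^\delta$. Then the last term of \eqref{eq:u} is $O(kg(x_j))$. Indeed, either $\eta\sqrt{x_j}\le1\wedge\sqrt{x_j}$, or $x_j>\eta^{-2}$ and $g(x_j)\gtrsim\sqrt L$. If also $k\ge L^4$, the first term is $O(kg(x_j))$ for $j\le p/L^2$. Hence for $\ell\le p/L^2$ the rate under the Ky Fan $\ell$-norm is $\ell^2k^2g^2(x_\ell)/n$.
\end{example}

\subsection{Minimax lower bounds}

All the lower bounds come from one construction. Each row selects $s$ blocks of length $m$ and places $h$ entries of size $\lambda/\sqrt n$ in each.

\begin{lemma}\label{lem:lower}
Let $s,m,h$ be positive integers with $h\le m$, $sh\le k-1$ and $d:=\lfloor p/(2sm)\rfloor\ge p^{\delta/2}$. Let $0<\lambda\le\sqrt L$. Assume one of the following:
\begin{enumerate}
\item[(i)] $m=1$ and $\lambda^2\le c_1\log d$, for a small constant $c_1$;
\item[(ii)] $k\ge L$ and $h^2(e^{5\lambda^2}-1)\le(m\log d)/64$.
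\end{enumerate}
Put $J=sd$, so that $J\asymp p/m$. Then for every estimator there is $\Sigma\in\Xi(k)$ such that
\[
\Prob\big\{\kf{J}{\hS-\Sigma}\ge cJh\lambda\sqrt{s/n}\big\}\ge1/2.
\]
\end{lemma}

\begin{proof}
$1^\circ$ \emph{The prior.} Let $p_2=sdm$ and $p_1=\lfloor p_2/100\rfloor$. Divide the columns of a $p_1\times p_2$ matrix into $s$ groups, each made of $d$ blocks of length $m$. Independently for each row and each group, choose uniformly a block, a sign, and a set of $h$ columns in that block. Put $\lambda/\sqrt n$, with the chosen sign, in these positions. Call the resulting matrix $B^\circ$. Let $A\in\{0,\pm1\}^{p_1\times J}$ record the chosen blocks and signs.

Obtain $B$ from $B^\circ$ by setting to zero every column with more than $k-1$ nonzero entries. Let $\mathbf B=\left(\begin{smallmatrix}0&B\\B^\top&0\end{smallmatrix}\right)$, padded with zeros to size $p$, and let $\Sigma=I+\mathbf B$. Since $\op{\mathbf B}\le k\lambda/\sqrt n\le1/4$, we have $\Sigma\in\Xi(k)$.

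The number of nonzero entries in a column of $B^\circ$ is binomial with mean at most $(k-1)/100$.
\begin{itemize}
\item In case (i), Markov's inequality shows that each nonzero entry is deleted with probability at most $1/100$. Let $\bar A$ be $A$ with the same columns set to zero.
\item In case (ii), with probability at least $1-p(e/100)^{k-1}=1-O(p^{-2})$, every column has at most $k-2$ nonzero entries. Let $\bar A=A$.
\end{itemize}
Let $V$ be the $p_2\times J$ matrix whose columns are the indicators of the blocks, normalized to unit length. Then
\begin{equation}\label{eq:compress}
BV=\frac{h\lambda}{\sqrt{nm}}\,\bar A
\end{equation}
holds always in case (i), and with probability $1-O(p^{-2})$ in case (ii).

$2^\circ$ \emph{The volume of a norm ball.} The number of nonzero entries in a column of $A$ is binomial with mean $\mu=p_1/d\le sm$. Since the signs are independent,
\[
\E\sch{4}{A}^4=\E\fro{A^\top A}^2\le J(\mu^2+\mu)+p_1s^2\le3Js^2m^2.
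\]
Let $\mathcal A$ be the set of $A$ such that $\sch{4}{A}^4\le30Js^2m^2$ and $\bar A$ differs from $A$ in at most $p_1s/8$ entries. By Markov's inequality, with probability at least $3/4$ both $A\in\mathcal A$ and \eqref{eq:compress} hold.

Suppose $A,A'\in\mathcal A$ differ in at least half of the $p_1s$ choices of a block. Then $T=\bar A-\bar A'$ satisfies $\fro{T}^2\ge p_1s/2\gtrsim Jsm$ and $\sch{4}{T}^4\lesssim Js^2m^2$. By H\"older's inequality,
\[
\sch{1}{T}\ge\frac{\fro{T}^3}{\sch{4}{T}^2}\gtrsim J\sqrt{sm}.
\]
Let $\epsilon$ be a small multiple of $J\sqrt{sm}$. For any matrix $\widehat A$, any two members of the set $\{A\in\mathcal A:\sch{1}{\bar A-\widehat A}\le\epsilon\}$ then agree in at least half of their choices. So this set has prior mass at most
\begin{equation}\label{eq:mass}
v=2^{p_1s}d^{-p_1s/2}\le d^{-p_1s/4}.
\end{equation}

$3^\circ$ \emph{The information.} We claim that
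\begin{equation}\label{eq:info}
I(A;X)\le(p_1s\log d)/32.
\end{equation}
In case (i), (F1) gives $I(A;X)\lesssim p_1s\lambda^2$, which suffices.

In case (ii), let $B^\circ_{-a}$ denote the rows of $B^\circ$ other than row $a$. The rows are independent, so the chain rule gives
\[
I(A;X)=\sum_aI(A_a;X,A_1,\dots,A_{a-1})\le\sum_aI(A_a;X\mid B^\circ_{-a}).
\]
Values of $B^\circ_{-a}$ with more than $k-2$ nonzero entries in some column contribute $O(p^{-2}s\log d)$ to the $a$th term. For any other value, no column is deleted, whatever row $a$ is. Regard that row as a vector $\theta\in\R^p$ orthogonal to $e_a$. Then
\[
\Sigma=\big(\tfrac12I+e_a\theta^\top+\theta e_a^\top\big)+\big(\tfrac12I+\mathbf B_{-a}\big),
\]
where the second matrix is known and positive definite. By data processing we may bound the information as if the first matrix were the covariance. Let $f_\theta$ be the corresponding density of $n$ observations.

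For centered Gaussian densities with covariances $I+\Delta$, $I+\Delta'$ and $I$, the product of the first two divided by the third has integral $\det(I-\Delta\Delta')^{-1/2}$. Hence
\[
\int\frac{f_\theta f_{\theta'}}{f_0}=(1-4\ip{\theta}{\theta'})^{-n}.
\]
Let $\theta,\theta'$ be independent given $A_a$. Then $\ip{\theta}{\theta'}=\lambda^2Z/n\le1/20$, where $Z$ is the size of the intersection of their supports. So
\begin{equation}\label{eq:cross}
\int\frac{f_\theta f_{\theta'}}{f_0}\le\exp(1+5\lambda^2Z).
\end{equation}
The variable $Z$ is a sum of $s$ independent hypergeometric variables. Each is dominated in the convex order by a binomial variable with parameters $h$ and $h/m$ \cite[Theorem 4]{Hoe63}. Recall that ${\rm KL}\le\log(1+\chi^2)$. Thus the KL divergence of the law of the data given $A_a$ from $f_0$ is at most
\[
1+\frac{sh^2}{m}(e^{5\lambda^2}-1)\le1+\frac{s\log d}{64}.
\]
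This bounds the conditional information, and \eqref{eq:info} follows because $d$ is large.

$4^\circ$ \emph{Conclusion.} Let $\widehat B$ be the block of $\hS$ corresponding to $B$, and put $\widehat A=\frac{\sqrt{nm}}{h\lambda}\widehat BV$. By Proposition~\ref{prop:fano}, \eqref{eq:mass} and \eqref{eq:info}, the event that $A\in\mathcal A$ and $\sch{1}{\bar A-\widehat A}\le\epsilon$ has probability at most $1/4$. So with probability at least $1/2$,
\[
\kf{J}{\hS-\Sigma}\ge\sch{1}{(\widehat B-B)V}>\frac{h\lambda\epsilon}{\sqrt{nm}}\gtrsim Jh\lambda\sqrt{s/n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}(a)]
By \eqref{eq:fan}, Lemma~\ref{lem:lower} gives $\Psi_\tau\gtrsim\tau^2(\ones_j)\,sh^2\lambda^2/n$ whenever $m\lesssim p/j$. The first claim follows from case (i) with $m=h=1$, $s=k-1$ and $\lambda^2=c_1\log d\asymp L$.

Now let $k\ge L$ and fix $j$. If $p/j<L$, then $x_j\le1$ and $k^2g^2(x_j)\le kL$, so the first claim suffices. Assume that $p/j\ge L$.

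If $x_j\le1$, take
\[
m=\lceil p/j\rceil,\qquad h=\lfloor\sqrt{mL}\rfloor\wedge(k-1),\qquad s=\lfloor(k-1)/h\rfloor.
\]
Since $L\le m\le2k^2/L$, we have $h\le m$, $h\asymp\sqrt{mL}$, $sh\asymp k$ and $sm\lesssim k^2$. Thus $d\gtrsim p^{2\delta}$, and (ii) holds for a small constant $\lambda$. Moreover $sh^2\lambda^2\asymp k\sqrt{mL}\asymp k^2g^2(x_j)$.

If $x_j>1$, then $p/j>k^2/L\ge k$. Take
\[
m=\lceil(p/j)\wedge p^{1-\delta}\rceil,\qquad s=1,\qquad h=k-1,\qquad\lambda^2=\frac15\log\Big(1+\frac{m\log d}{64k^2}\Big).
\]
Then $d\gtrsim p^\delta$ and (ii) holds. Also $(m\log d)/k^2\gtrsim x_j\wedge p^\delta$ and $x_j\le pL$, so $\lambda^2\gtrsim1+\log x_j=g^2(x_j)$.
\end{proof}

\subsection{Minimax upper bounds}

For a matrix $T$, let $\tn{T}$ be the maximum of $\fro{T_K}$ over the symmetric sets $K\subset[p]^2$ with at most $2k$ elements in each row. Then
\begin{equation}\label{eq:dual}
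|\ip{E}{T}|\le\fro{E}\,\tn{T}\qquad\text{for }E\in\calS_{2k}.
\end{equation}
Let $\mathcal P_j$ be the set of orthogonal projections of rank $j$ in $\R^p$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:net}
For every $H\ge2$, there is a subset of $\mathcal P_j$ of size at most $e^H$ that is a net of $\mathcal P_j$ of radius $Cj\sqrt{kL/H}$ for $\tn{\cdot}$.
\end{lemma}

\paragraph{Estimation procedure}
We look for a sparse matrix whose residual passes a finite list of tests. Fix $j\in[p]$; we suppress the dependence on $j$. For $0\le i\le i_1:=\lceil\log_2(p/j)\rceil$, let $H_i=2^ijkL$, and let $\mathcal N_i$ be the net of Lemma~\ref{lem:net} with $H=H_i$. Put $\mathcal N_{-1}=\{0\}$. Let $\mathcal D_i$ be the set of differences $\Delta\in\mathcal N_i-\mathcal N_{i-1}$ with
\begin{equation}\label{eq:link}
\tn{\Delta}\le C_1\sqrt{j/2^i}.
\end{equation}
Then $|\mathcal D_i|\le e^{2H_i}$, and $\fro{\Delta}^2\le2j$ for $\Delta\in\mathcal D_i$.

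Let $d_0=\lceil k\sqrt{nL}\rceil$ and $\gamma_i=\sqrt{j/(2^iH_i)}$. Given $\Delta\in\mathcal D_i$, consider the pairs $(a,b)$ with
\[
\Delta_{ab}^2>\big(\|\Delta_a\|_2^2\vee\|\Delta_b\|_2^2\big)/d_0.
\]
They form a symmetric set with at most $d_0$ elements in each row. Split it into the set $\calL$ of large entries, where $|\Delta_{ab}|>\gamma_i$, and the set $\calM$ of the remaining, moderate, entries.

Let $\phi_t(y)={\rm sign}(y)(|y|-t)_+$ be soft thresholding. With a small constant $c_2$, define
\[
H_*=jk^2(x_j\vee\sqrt{x_j}),\qquad
c_2t_i^2=\log(x_j\vee1)+\log\Big(\frac{H_i}{H_*}\vee1\Big),\qquad
c_2\bar t^{\,2}=\log\frac{ep}{j}.
\]
Call a symmetric matrix $N$ \emph{admissible} if, for all $j$, all $i$ and all $\Delta\in\mathcal D_i$,
\begin{align}
\mx{N}&\le C_2\sqrt L,\label{eq:T1}\\
\fro{\phi_{\bar t}(N)_{\calL}}&\le C_2\sqrt{H_i},\label{eq:T2}\\
|\ip{\Delta_{\calM}}{\phi_{t_i}(N)}|&\le C_2\big(e^{-c_2t_i^2}\sqrt{jH_i}+j\sqrt{kL}+\eta\sqrt{jp/L}\big).\label{eq:T3}
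\end{align}
Given a symmetric matrix $Y$, let $\widehat\Theta(Y)$ be a measurably chosen $\Theta\in\calS_k$ for which $Y-\Theta$ is admissible. If there is none, let it minimize $\mx{Y-\Theta}$ over $\calS_k$. The estimator is
\[
\hS=n^{-1/2}\,\widehat\Theta(\sqrt n\,S).
\]

The analysis has a probabilistic part and a deterministic part. The probabilistic part is proved in the appendix. The matrix $R$ in it is needed only in Section~\ref{sec:precision}. Both lemmas below hold for any value of the parameter $\eta\ge(k^2L^3/n)^{1/4}$.

\begin{lemma}\label{lem:noise}
Let $S_\Gamma$ be the sample covariance matrix of $n\ge k^2L^4$ observations from $N(0,\Gamma)$, where $\op{\Gamma}\lesssim1$. Let $R$ be a fixed symmetric matrix with $\mx{R}\lesssim1$ and $\fro{R}\lesssim\eta\sqrt{p/L}$. For suitable $c_2,C_2$, the matrix $N=\sqrt n(S_\Gamma-\Gamma)+R$ is admissible with probability $1-O(p^{-3})$.
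\end{lemma}

\begin{lemma}\label{lem:chain}
If $N,N'$ are admissible and $E=N-N'\in\calS_{2k}$, then $\sigma_j(E)\lesssim u_j$ for every $j$.
\end{lemma}

\begin{proof}
By \eqref{eq:T1}, $\mx{E}\lesssim\sqrt L$. Hence $\op{E}\lesssim k\sqrt L$ and $\fro{E}\lesssim\sqrt{pkL}$. For $t\ge0$ write
\[
E=E^{>t}+E^{\le t},\qquad E^{>t}=\phi_t(N)-\phi_t(N').
\]
Both parts are supported on the support of $E$. Also $|E^{>t}_{ab}|\le|E_{ab}|$ and $|E^{\le t}_{ab}|\le2t$.

$1^\circ$ \emph{One link.} We claim that for $\Delta\in\mathcal D_i$,
\begin{equation}\label{eq:onelink}
|\ip{E^{>t_i}}{\Delta}|\lesssim e^{-c_2t_i^2}\sqrt{jH_i}+j\sqrt{kL\log(ep/j)}+\eta\sqrt{jp/L}.
\end{equation}
The contribution of $\calM$ is bounded by \eqref{eq:T3}, applied to $N$ and to $N'$.

Outside $\calL\cup\calM$ we have $|\Delta_{ab}|\le(\|\Delta_a\|_2+\|\Delta_b\|_2)/\sqrt{d_0}$. These entries contribute at most
\[
\frac{2}{\sqrt{d_0}}\sum_a\|E_a\|_1\|\Delta_a\|_2\lesssim k\sqrt{\frac{Lpj}{d_0}}\le\eta\sqrt{jp/L}.
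\]

By \eqref{eq:link}, the support of $E$ contains at most $\tn{\Delta}^2/\gamma_i^2\le C_1^2H_i$ elements of $\calL$. Splitting $E$ at level $\bar t$ and using \eqref{eq:T2} gives $\fro{E_{\calL}}\lesssim(1+\bar t)\sqrt{H_i}$. By \eqref{eq:dual}, the contribution of $\calL$ is at most
\[
\fro{E_{\calL}}\,\tn{\Delta}\lesssim(1+\bar t)\,j\sqrt{kL}.
\]
This proves \eqref{eq:onelink}.

$2^\circ$ \emph{The chain.} Let $P\in\mathcal P_j$. Let $P_i$ be a nearest point of $\mathcal N_i$, and put $\Delta_i=P_i-P_{i-1}$. For $C_1$ large, $\Delta_i\in\mathcal D_i$ for all $i$. We have
\begin{equation}\label{eq:chain}
\ip{E}{P}=\ip{E}{P-P_{i_1}}+\sum_{i=0}^{i_1}\ip{E^{>t_i}}{\Delta_i}+\sum_{i=0}^{i_1}\ip{E^{\le t_i}}{\Delta_i}.
\end{equation}
By \eqref{eq:dual}, the first term is $O(\sqrt{pkL}\sqrt{j/2^{i_1}})=O(j\sqrt{kL})$.

Write $x=x_j$ and $w_i=(H_i/H_*)^{1/2}\wedge(H_*/H_i)^{1/2}$. The $w_i$ decay geometrically on both sides of $H_*$, so
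\[
\sum_iw_i\lesssim1,\qquad\sum_it_iw_i\lesssim\sqrt{1+\log(x\vee1)}.
\]
The choice of $t_i$ gives
\[
e^{-c_2t_i^2}\sqrt{jH_i}=\frac{\sqrt{jH_*}}{x\vee1}\,w_i\le jk(x\wedge1)^{1/4}w_i.
\]
There are $O(\log(ep/j))=O(L)$ links. By \eqref{eq:onelink}, the first sum in \eqref{eq:chain} is therefore bounded in absolute value by a constant times
\[
jk\,g(x)+j\sqrt{kL}\log^{3/2}(ep/j)+jk\eta\sqrt x.
\]

In the second sum, the links with $H_i\le H_*$ share one threshold $t$, with $c_2t^2=\log(x\vee1)$. If there are any such links, they add up to a projection of rank $j$. So they contribute at most $j\op{E^{\le t}}\le4jkt\lesssim jk\,g(x)$. For $H_i>H_*$, \eqref{eq:dual} and \eqref{eq:link} give
\[
|\ip{E^{\le t_i}}{\Delta_i}|\lesssim t_i\sqrt{pk}\sqrt{j/2^i}=t_i\,jk\sqrt{pL/H_i}=jk(x\wedge1)^{1/4}t_iw_i.
\]
These terms also sum to $O(jk\,g(x))$.

$3^\circ$ \emph{Singular values.} We have shown that for every $P\in\mathcal P_j$,
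\[
\frac{|\ip{E}{P}|}{j}\lesssim\sqrt{kL}\log^{3/2}(ep/j)+k\,g(x_j)+k\eta\sqrt{x_j}.
\]
Taking $P$ to be a spectral projection bounds the $j$th largest eigenvalues of $E$ and of $-E$. Thus $\sigma_j(E)$ is bounded by the right side at the index $\lceil j/2\rceil$, which has the same order as at $j$. Together with $\op{E}\lesssim k\sqrt L$, this gives $\sigma_j(E)\lesssim u_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}(b)]
Let $N=\sqrt n(S-\Sigma)$ and $E=\sqrt n(\hS-\Sigma)\in\calS_{2k}$. If $N$ is admissible, then so is the residual $N-E$ of the estimator, and Lemma~\ref{lem:chain} gives $\|E\|_\tau\lesssim\tau(u)$.

In all cases $\mx{E}\lesssim\mx{N}+\sqrt L$, so $\|E\|_\tau\lesssim\tau(\ones_p)\,k(\mx{N}+\sqrt L)$. Bernstein's inequality gives $\E\mx{N}^4\lesssim L^2$. By Lemma~\ref{lem:noise} and the Cauchy--Schwarz inequality, the event that $N$ is not admissible contributes $O(\tau^2(\ones_p)k^2Lp^{-3/2})$ to $\E\|E\|_\tau^2$. This is $O(\tau^2(u))$, since $u_j\ge\sqrt{kL}$.
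\end{proof}

\section{Beyond covariance matrices}\label{sec:precision}

We now estimate $\Omega=\Sigma^{-1}$ over $\Omega\in\Xi(k)$. The next theorem, with the calculation in Example~\ref{ex:schatten}, completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:precision}
Let $n\ge k^3L^4$. Both parts of Theorem~\ref{thm:sparse} hold for the estimation of $\Omega\in\Xi(k)$, with $\eta=(k^3L^3/n)^{1/4}$ in \eqref{eq:u}.
\end{theorem}

\begin{proof}
$1^\circ$ \emph{Lower bound.} Use the prior of Lemma~\ref{lem:lower} with $\Omega=I+\mathbf B$. Only the information bound has to be checked again. Case (i) is unchanged, since $\fro{\Omega^{-1}-I}\lesssim\fro{\mathbf B}$.

In case (ii), condition on the other rows as before. Then $\Omega=\Omega_0+e_a\theta^\top+\theta e_a^\top$, where $\Omega_0=I+\mathbf B_{-a}$ and $\Omega_0e_a=e_a$. Let $f_\theta$ be the density of the data, and let $Q(\theta)=\theta^\top\Omega_0^{-1}\theta$. The Schur complement formula gives $\det\Omega=(1-Q(\theta))\det\Omega_0$. Since $Q(\theta+\theta')\le1/2$,
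\[
\int\frac{f_\theta f_{\theta'}}{f_0}=\Big(\frac{(1-Q(\theta))(1-Q(\theta'))}{1-Q(\theta+\theta')}\Big)^{n/2}
\le\exp\big(nQ(\theta)Q(\theta')+2n|\theta^\top\Omega_0^{-1}\theta'|\big).
\]
The vectors $\theta,\theta'$ have squared length at most $k\lambda^2/n$ and are supported on the column indices of $B$. The corresponding principal block of $\Omega_0^{-1}$ is $(I-B_{-a}^\top B_{-a})^{-1}$, which is within $O(k^2\lambda^2/n)$ of $I$ in operator norm. So the exponent is at most $2\lambda^2Z+O(k^3\lambda^4/n)$. Since $k^3\lambda^4/n\le L^{-2}$, inequality \eqref{eq:cross} holds, and the rest of the proof applies.

$2^\circ$ \emph{A pilot estimator.} Split the data into two samples of equal size, with sample covariance matrices $S'$ and $S$. We write $n$ for the size of each; this affects only constants. Let $\widetilde\Omega$ minimize $\mx{S'\widetilde\Omega-I}$ over $\Xi(k)$. Put $F=\widetilde\Omega-\Omega\in\calS_{2k}$ and $\xi=\mx{S'\Omega-I}$, so that $\mx{S'F}\le2\xi$.

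By Bernstein's inequality, $\xi\lesssim\sqrt{L/n}$ with probability $1-O(p^{-3})$, and $\E\xi^8\lesssim(L/n)^4$. By (F2) and a union bound, with probability at least $1-e^{-cn}$ we have $y^\top S'y\gtrsim\|y\|_2^2$ for all $y$ with at most $2k$ nonzero entries. On this event each column $y$ of $F$ satisfies $\|y\|_2^2\lesssim\xi\|y\|_1\lesssim\xi\sqrt k\,\|y\|_2$. Therefore
\[
\max_a\|F_a\|_2\lesssim\sqrt k\,\xi,\qquad\op{F}\lesssim k\xi.
\]
Let $R=\sqrt n\,F\Sigma F$. On the same event,
\[
\mx{R}\lesssim\sqrt n\,k\xi^2,\qquad\fro{R}\lesssim\sqrt{np}\,k^{3/2}\xi^2.
\]
Hence, with probability $1-O(p^{-3})$, we have $\mx{R}\lesssim1$ and $\fro{R}\lesssim\eta^2\sqrt{p/L}\le\eta\sqrt{p/L}$. Since $\mx{R}\lesssim\sqrt n$ always, we also have $\E\mx{R}^4\lesssim1$.

$3^\circ$ \emph{Upper bound.} Let $Y=\sqrt n\,(2\widetilde\Omega-\widetilde\Omega S\widetilde\Omega)$ and $\widehat\Omega=n^{-1/2}\widehat\Theta(Y)$. Given the first sample, $\widetilde\Omega S\widetilde\Omega$ is a Gaussian sample covariance matrix $S_\Gamma$, where
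\[
\Gamma=\widetilde\Omega\Sigma\widetilde\Omega=\Omega+2F+F\Sigma F,\qquad\op{\Gamma}\le M^3.
\]
Thus $Y=\sqrt n\,\Omega-N$ with $N=\sqrt n(S_\Gamma-\Gamma)+R$. By Lemma~\ref{lem:noise}, with probability $1-O(p^{-3})$ the matrix $N$ is admissible, and then so is $-N$. Moreover $\E\mx{N}^4\lesssim L^2$. The proof of Theorem~\ref{thm:sparse}(b) now applies without change.
\end{proof}

\section{Discussion}\label{sec:discuss}

In each model the phase transition reflects a power law in the middle of the profile. There the $j$th singular value of the error decays like $j^{-1/4}$ for sparse matrices and like $j^{-1/(4\alpha+4)}$ for bandable matrices. The spectral and Frobenius norms detect only the two ends of the profile.

Several questions are not settled here.
\begin{enumerate}
\item \emph{Other norms.} For sparse matrices the constants in Theorem~\ref{thm:main} depend on $q$. For an arbitrary unitarily invariant norm, the two bounds in Theorem~\ref{thm:sparse} may differ by logarithmic factors.
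\item \emph{Other classes and ranges.} We have not treated the Toeplitz and sparse spiked classes of \cite{CRZ16}, approximately sparse rows, or non-Gaussian data. For the larger bandable class defined by the $\ell_1$ tails of the rows, Theorem~\ref{thm:band} gives only the lower bound. For precision matrices we do not know whether $k^3$ can be replaced by $k^2$ in the condition on $n$.
\item \emph{Computation.} The estimator for bandable matrices solves one convex program per block. The estimator for sparse matrices uses exhaustive search. We do not know whether \eqref{eq:main} can be attained in polynomial time for $2<q<\infty$.
\end{enumerate}

\appendix
\section{Technical details}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
We describe a projection by a short random code, giving each row a number of bits proportional to its diagonal entry. Let $\rho=cH/j$ with $c$ small, and let $z_1,z_2,\dots$ be independent standard Gaussian vectors in $\R^p$.

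For $P\in\mathcal P_j$ we have $P_{ab}=\ip{P_a}{P_b}$ and $\sum_aP_{aa}=j$. Call $a$ \emph{active} if $\rho P_{aa}\ge L$, and in that case put $r_a=\lceil\rho P_{aa}\rceil$. The code of $P$ lists each active index $a$, followed by the signs of $\ip{z_l}{P_a}$ for $l\le r_a$. We have $r_a\ge L$ and $\sum_ar_a\le2\rho j$. So the code is a word of length $O(\rho j)$ in two digits and a separator, and there are at most $e^{C\rho j}$ codes.

For active $a,b$, let $\omega_{ab}$ be the fraction of disagreements among their first $r_a\wedge r_b$ signs, and put
\[
\widetilde P_{ab}=\rho^{-1}\sqrt{r_ar_b}\,\cos(\pi\omega_{ab}).
\]
Put $\widetilde P_{ab}=0$ for all other pairs. The matrix $\widetilde P$ is determined by the code.

The mean of $\pi\omega_{ab}$ is the angle between $P_a$ and $P_b$. By Hoeffding's inequality, with probability at least $1/2$ every $\omega_{ab}$ is within $\sqrt{2L/(r_a\wedge r_b)}$ of its mean. Call $P$ \emph{good} in this case. Since $r_a/\rho=P_{aa}(1+O(1/r_a))$, a good $P$ satisfies
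\[
(\widetilde P_{ab}-P_{ab})^2\lesssim\frac{P_{aa}P_{bb}\,L}{r_a\wedge r_b}\le\frac{L}{\rho}(P_{aa}+P_{bb})
\]
for active $a,b$. If $a$ or $b$ is inactive, the last bound still holds, because $P_{ab}^2\le P_{aa}P_{bb}$. Summing over a symmetric set with at most $2k$ elements per row gives
\[
\tn{\widetilde P-P}\le\epsilon:=C\sqrt{kjL/\rho}.
\]

Take any finite subset of $\mathcal P_j$ with pairwise distances greater than $2\epsilon$. For some realization of the $z_l$, at least half of its members are good, and these have distinct codes. So the subset has at most $2e^{C\rho j}\le e^H$ members. A maximal such subset is the required net.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
$1^\circ$ \emph{A Lipschitz version of the noise.} Write the data matrix as $W=G\Gamma^{1/2}$, where $G$ is $n\times p$ standard Gaussian, and regard $N$ as a function $N(G)$. Let $\mathcal K$ be the set of $G$ for which every submatrix of $W$ with at most $d_0$ columns has operator norm at most $4\sqrt{n\op{\Gamma}}$. This set is closed and convex. Since $d_0L\le n$, (F2) gives
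\[
\Prob\{G\notin\mathcal K\}\le p^{d_0}e^{-2n}\le e^{-n}.
\]

Let $K$ be a symmetric set with at most $d_0$ elements per row, and let $G,G'\in\mathcal K$. We have
\[
W^\top W-W'^\top W'=(W-W')^\top W+W'^\top(W-W').
\]
Restrict this identity to $K$. Bounding the first term row by row and the second column by column gives
\[
\fro{(N(G)-N(G'))_K}\lesssim\fro{G-G'}.
\]
Let $\widetilde N$ be $N$ evaluated at the Euclidean projection of $G$ onto $\mathcal K$. Then $\widetilde N_K$ is a $C$-Lipschitz function of $G$ for every such $K$. Since $\widetilde N=N$ on $\mathcal K$, it suffices to show that $\widetilde N$ is admissible with probability $1-O(p^{-3})$.

$2^\circ$ \emph{Single entries.} We have $|\widetilde N_{ab}|\lesssim\sqrt n$ and $\E N_{ab}^2\lesssim1$. Hence $\E|\widetilde N_{ab}-N_{ab}|\lesssim\sqrt n\,e^{-n/2}\lesssim n^{-1/2}$. So $\widetilde N_{ab}$ is a $C$-Lipschitz function of $G$ with bounded mean, and is therefore sub-Gaussian. Choose $c_2$ so that
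\begin{equation}\label{eq:tail}
\Prob\{|\widetilde N_{ab}|>t-1\}+\E\,\phi_t(\widetilde N_{ab})^2\lesssim e^{-2c_2t^2}\qquad\text{for all }t\ge0.
\end{equation}
In particular, \eqref{eq:T1} holds with probability $1-O(p^{-3})$.

The variable $N_{ab}-R_{ab}$ is a normalized sum of centered quadratic polynomials in Gaussian variables. Their third absolute moments are bounded by a constant times the cube of their standard deviation. Since $\phi_t$ is odd and $1$-Lipschitz, (F4) gives
\begin{equation}\label{eq:bias}
|\E\,\phi_t(\widetilde N_{ab})|\lesssim n^{-1/2}+|R_{ab}|.
\end{equation}

$3^\circ$ \emph{The tests.} Fix $j$, $i$ and $\Delta\in\mathcal D_i$, and let $r=6H_i$.

We have $|\calL|\le2j/\gamma_i^2\le4(p/j)H_i$. By \eqref{eq:tail}, the $C$-Lipschitz function $\fro{\phi_{\bar t}(\widetilde N)_{\calL}}$ has second moment $O(H_i)$. By (F3), its $L^r$ norm is $O(\sqrt{H_i})$.

Next let $t=t_i$ and $f=\ip{\Delta_{\calM}}{\phi_t(\widetilde N)}$. By \eqref{eq:bias} and the Cauchy--Schwarz inequality,
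\[
|\E f|\lesssim\sqrt j\,\big(\sqrt{pd_0/n}+\fro{R}\big)\lesssim\eta\sqrt{jp/L}.
\]
The function $\phi_t$ vanishes on $(-t,t)$. So almost everywhere $\|\nabla f\|_2\lesssim\bar f$, where
\[
\bar f=\Big(\sum_{(a,b)\in\calM}\Delta_{ab}^2\,\psi(\widetilde N_{ab})^2\Big)^{1/2},\qquad\psi(y)=1\wedge(|y|-t+1)_+.
\]
Since $|\Delta_{ab}|\le\gamma_i$ on $\calM$, the function $\bar f$ is $C\gamma_i$-Lipschitz in $G$. By \eqref{eq:tail}, $\E\bar f\lesssim e^{-c_2t^2}\sqrt j$. Applying (F3) first to $f$ and then to $\bar f$ yields
\[
\|f-\E f\|_{L^r}\lesssim\sqrt r\,\big(e^{-c_2t^2}\sqrt j+\gamma_i\sqrt r\big)\lesssim e^{-c_2t^2}\sqrt{jH_i}+j\sqrt{kL}.
\]

By Markov's inequality, for $C_2$ large, each of \eqref{eq:T2} and \eqref{eq:T3} fails with probability at most $e^{-6H_i}$. Since $|\mathcal D_i|\le e^{2H_i}$, the total probability of failure is at most $\sum_j\sum_i2\exp(-4\cdot2^ijkL)=O(p^{-3})$.
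\end{proof}

\end{document}
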